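\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Riem}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}
\title[Destabilising warped products with a Codazzi tensor]{Destabilising warped product Einstein manifolds with a Codazzi tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Batat, Hall and Murphy proved that compact warped product Einstein manifolds of positive scalar curvature are unstable under the Ricci flow in dimensions up to six. We give a shorter proof, which works in every dimension. It uses a Codazzi tensor carried by every warped product and reduces instability to the positivity of a sum of squares.
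\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main results}
A Riemannian product of compact Einstein manifolds with the same positive Einstein constant is an unstable fixed point of the Ricci flow: one can expand one factor and shrink the other. Batat, Hall and Murphy \cite{BHM} studied whether this instability persists for warped products, a class containing examples of B\"ohm \cite{Bo} and of L\"u, Page and Pope \cite{LPP}. Their main result \cite[Theorem 1.1]{BHM} is that it does in dimensions at most six. The simpler argument given here needs no assumption on the dimension.

\begin{theorem}\label{thmA}
Let $(M^{N},g)=(B\times F,\bar g\oplus f^{2}\tilde g)$ be a closed warped product with $\Ric(g)=\lambda g$ and $\lambda>0$. Then there is a non-zero, divergence-free, trace-free symmetric tensor $\sigma$ with
\[
\Delta_{L}\sigma=-\kappa\sigma,\qquad \kappa<\frac{N}{N-1}\,\lambda\leq 2\lambda .
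\]
In particular, $g$ is linearly and dynamically unstable under the Ricci flow.
\end{theorem}

This also contains Theorems 1.2 and 1.3 of \cite{BHM}. These give instability for families whose bases converge to a Ricci soliton, and for warped products with a sufficiently unstable fibre.

\subsection{Generalised black holes}
The remaining theorem of \cite{BHM}, Theorem 1.5, extends work of Gibbons, Hartnoll and Pope \cite{GHP}. It states that the Schwarzschild--Tangherlini black hole built from $M$ is unstable if $\dim B=3$ and $\dim F\in\{2,3\}$. This requires a smaller eigenvalue, which a separate short calculation supplies.

\begin{theorem}\label{thmB}
If $N\leq 8$ in Theorem \ref{thmA}, then $\sigma$ can be chosen with $\kappa\leq0$, and the Schwarzschild--Tangherlini black hole built from $(M,g)$ is linearly unstable.
\end{theorem}

This is proved in Section \ref{sec:5} and is not needed for Theorem \ref{thmA}. Either theorem alone implies \cite[Theorem 1.1]{BHM}.

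\subsection{Relation to other works}
The proof in \cite{BHM} computes all components of the Lichnerowicz Laplacian of a block-diagonal tensor. It then optimises the stability integral over a family of divergence-free tensors, and treats two-dimensional bases by a rigidity theorem of Case, Shu and Wei \cite{CSW}. Our proof of Theorem \ref{thmA} needs none of these steps. We use that $f\tilde g$ is a Codazzi tensor, so that its Laplacian is given by one application of the Ricci identity.

That calculation for Codazzi tensors is classical, and is due to Simons \cite{Si} and Berger--Ebin \cite{BE}. The link between warped products and Codazzi tensors with two eigenvalues goes back to Derdzi\'nski; see \cite[Chapter 16]{Bes}. The choice of $f\tilde g$ was suggested by \cite[Section 5]{BHM}, where it occurs as one term of the `Ricci variation'. Up to a constant factor and a conformal term, that variation is our tensor \eqref{eq:pair}. Theorem \ref{thmB} uses a variant of the ballooning modes of \cite{GHP,BHM}, together with the observation, found in Delay \cite[Section 3]{De}, that a test tensor for a sufficiently low eigenvalue need not be divergence-free.

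Related instability results are due to Kr\"oncke \cite{Kr2} for non-compact warped products over an interval, and to Verger \cite{Ve}, who shows that the number of unstable directions tends to infinity along B\"ohm's sequences. We know of no earlier proof of Theorem \ref{thmA} in all dimensions.

\subsection{Conventions}
Manifolds are closed and connected. We put $n=\dim B\geq1$, $m=\dim F\geq 1$ and $N=n+m$, and we always rescale so that
\[
\lambda=N-1 .
\]
Components refer to a $g$-orthonormal frame, and repeated indices are summed. The indices $a,b$ are tangent to $B$, the indices $\alpha,\beta,\gamma$ are tangent to $F$, and $i,j,k,l$ are arbitrary. Bars mark objects on $B$, and pull-backs to $M$ are suppressed. We write $\Riem(h)_{ij}=R_{ikjl}h_{kl}$, with the sign for which $\Riem(g)=\Ric$. The Laplacian is $\Delta=\nabla_k\nabla_k$, and the Lichnerowicz Laplacian of an Einstein metric is
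\[
\Delta_{L}h=\Delta h+2\Riem(h)-2\lambda h .
\]
The pointwise inner product is $\langle\cdot,\cdot\rangle$ and its integral over $M$ is $(\cdot,\cdot)$. A \emph{TT tensor} is a symmetric $2$-tensor with zero divergence and zero trace.

\section{Background}
\subsection{Warped product Einstein metrics}
Let $g=\bar g\oplus f^{2}\tilde g$, where $f$ is a smooth positive function on $B$. We need three textbook formulae; see \cite[Chapter 7]{ON} or \cite[Chapter 9]{Bes}. Let $D$ be the Levi-Civita connection of $\bar g\oplus\tilde g$, and let $X^{F}$ be the part of $X$ tangent to $F$. Then
\begin{equation}\label{eq:conn}
\nabla_{X}Y=D_{X}Y+\frac{Xf}{f}\,Y^{F}+\frac{Yf}{f}\,X^{F}-f\,\tilde g(X,Y)\nabla f .
\end{equation}
The mixed curvature components that we use are
\begin{equation}\label{eq:curv}
R_{a\alpha b\beta}=-f^{-1}(\overline{\nabla}^{2}f)_{ab}\,\delta_{\alpha\beta},\qquad R_{a\alpha\beta\gamma}=0 .
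\end{equation}
Finally, if $\Ric(g)=\lambda g$, then $\Ric(\tilde g)=\mu\tilde g$ for a constant $\mu$, and
\begin{equation}\label{eq:mu}
\mu=f\overline{\Delta}f+(m-1)|\nabla f|^{2}+\lambda f^{2}.
\end{equation}

\subsection{Linear stability}
Let $(M,g)$ be Einstein with $\lambda>0$. Integration by parts shows that
\begin{equation}\label{eq:orth}
(h,\nabla^{2}u+ug)=0\qquad\text{for every TT tensor $h$ and every function $u$.}
\end{equation}
The operator $\Delta_L$ is elliptic and self-adjoint, and it satisfies Lichnerowicz's identities \cite{Li}
\begin{equation}\label{eq:comm}
\tr(\Delta_{L}h)=\Delta(\tr h),\qquad \div(\Delta_{L}h)=(\Delta-\lambda)\div h .
\end{equation}
Hence the projections onto its eigenspaces preserve the TT condition. The TT tensors therefore have an $L^{2}$-orthonormal basis $\{\sigma_{r}\}$ with $\Delta_{L}\sigma_{r}=-\kappa_{r}\sigma_{r}$. We use the same standard criteria for instability as \cite{BHM}.

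\begin{proposition}\label{prop:crit}
Suppose that $\sigma\neq0$ is a TT tensor with $\Delta_{L}\sigma=-\kappa\sigma$.
\begin{enumerate}
\item If $\kappa<2\lambda$, then $g$ is linearly unstable: the second variation of Perelman's $\nu$-entropy is positive along $\sigma$ \textup{(\cite{CHI}, \cite[Theorem 1.1]{CH})}. Consequently $g$ is dynamically unstable under the Ricci flow \cite[Theorem 1.3]{Kr1}.
\item If $\kappa<(9-N)\lambda/4$, then the Schwarzschild--Tangherlini black hole built from $(M,g)$ is linearly unstable \cite{GH}.
\end{enumerate}
\end{proposition}

\section{Codazzi tensors}
A symmetric $2$-tensor $T$ is \emph{Codazzi} if $\nabla_{i}T_{jk}$ is symmetric in all three indices. In that case $\div T=\nabla\tr T$.

\begin{lemma}\label{lem:codazzi}
On any warped product, $T=f\tilde g$ is a Codazzi tensor.
\end{lemma}
\begin{proof}
Since $D_{X}T=(Xf)\tilde g$ and $\tilde g(\nabla f,\cdot)=0$, Equation \eqref{eq:conn} gives
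\begin{equation}\label{eq:nablaT}
(\nabla_{X}T)(Y,Z)=-(Xf)\tilde g(Y,Z)-(Yf)\tilde g(X,Z)-(Zf)\tilde g(X,Y),
\end{equation}
which is symmetric in $X$, $Y$ and $Z$.
\end{proof}

The tensor $w$ in the next lemma is the Weyl curvature applied to $T$.

\begin{lemma}\label{lem:weyl}
Let $T$ be a Codazzi tensor on a closed manifold $(M^{N},g)$ with $\Ric(g)=(N-1)g$, and put
\[
w=\Riem(T)+T-(\tr T)g .
\]
Then $w$ is a TT tensor. If $(w,T)>0$, then $\kappa_{r}<N$ for some $r$.
\end{lemma}
\begin{proof}
We have $\tr w=\big((N-1)+1-N\big)\tr T=0$. As $\div T=\nabla\tr T$,
\[
(\div w)_{j}=(\nabla_{i}R_{ikjl})T_{kl}+R_{ikjl}\nabla_{i}T_{kl}.
\]
The first term vanishes by the contracted Bianchi identity, because $\Ric$ is parallel. The second vanishes because $R_{ikjl}$ is skew in $i,k$ while $\nabla_{i}T_{kl}$ is symmetric. So $w$ is TT.

The Codazzi condition and the Ricci identity give
\[
(\Delta T)_{ij}=\nabla_{k}\nabla_{i}T_{kj}=\nabla_{i}\nabla_{j}\tr T+(N-1)T_{ij}-\Riem(T)_{ij},
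\]
or equivalently
\[
(\Delta_{L}+N)T=w+\nabla^{2}\tr T+(\tr T)g .
\]
Pairing this with $\sigma_{r}$ and using \eqref{eq:orth}, we find $(w,\sigma_{r})=(N-\kappa_{r})(T,\sigma_{r})$. Since $w$ is TT, it equals $\sum_r(w,\sigma_{r})\sigma_{r}$ in $L^2$. Thus
\[
(w,T)=\sum_{r}(N-\kappa_{r})(T,\sigma_{r})^{2},
\]
and the last claim follows.
\end{proof}

\section{The proof of Theorem \ref{thmA}}
\begin{proof}[Proof of Theorem \ref{thmA}]
Take $T=f\tilde g$, whose only non-zero components are $T_{\alpha\beta}=f^{-1}\delta_{\alpha\beta}$. By Lemmas \ref{lem:codazzi} and \ref{lem:weyl} and Proposition \ref{prop:crit}(1), it is enough to show that $(w,T)>0$. On the base, put
\[
A=\overline{\nabla}^{2}f+f\bar g,\qquad s=\tr A=\overline{\Delta}f+nf .
\]
Then \eqref{eq:mu} reads
\begin{equation}\label{eq:mu2}
\mu=fs+(m-1)\left(|\nabla f|^{2}+f^{2}\right).
\end{equation}
At a minimum point of $f$ we have $s\geq nf>0$. Hence $s\not\equiv0$ and $\mu>0$.

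The Einstein condition and \eqref{eq:curv} give
\begin{equation}\label{eq:vert}
R_{\alpha\gamma\beta\gamma}=\Ric_{\alpha\beta}-R_{\alpha a\beta a}=\left(N-1+f^{-1}\overline{\Delta}f\right)\delta_{\alpha\beta}.
\end{equation}
Substituting \eqref{eq:curv} and \eqref{eq:vert} into $w_{ij}=f^{-1}R_{i\gamma j\gamma}+T_{ij}-mf^{-1}\delta_{ij}$ yields
\begin{equation}\label{eq:w}
w=\left(-mf^{-2}A\right)\oplus s\,\tilde g .
\end{equation}
By \eqref{eq:conn} we have $\nabla^{2}f+fg=A\oplus f\left(|\nabla f|^{2}+f^{2}\right)\tilde g$, so \eqref{eq:mu2} gives
\begin{equation}\label{eq:pair}
\mu T-(m-1)\left(\nabla^{2}f+fg\right)=\big(-(m-1)A\big)\oplus sf^{2}\tilde g .
\end{equation}
Now take the $L^{2}$ inner product of \eqref{eq:w} and \eqref{eq:pair}. As $w$ is TT, the term $\nabla^{2}f+fg$ contributes nothing, by \eqref{eq:orth}. Since $|\tilde g|^{2}=mf^{-4}$, we obtain
\[
\mu\,(w,T)=m\int_{M}f^{-2}\left((m-1)|A|^{2}+s^{2}\right)dV_{g}>0 . \qedhere
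\]
\end{proof}

\section{The proof of Theorem \ref{thmB}}\label{sec:5}
\begin{proof}[Proof of Theorem \ref{thmB}]
Let $V=fT=f^{2}\tilde g$, and let $P=V-\frac{m}{N}g$ be its trace-free part. The norms $|V|^{2}=m$ and $|P|^{2}=mn/N$ are constant. Equations \eqref{eq:nablaT} and \eqref{eq:vert} give
\[
|\nabla V|^{2}=2mf^{-2}|\nabla f|^{2},\qquad \langle\Riem(V),V\rangle=m\left(\lambda+f^{-1}\overline{\Delta}f\right).
\]
Since $\Delta_{L}g=0$ and $\tr(\Delta_{L}V)=0$, it follows that
\[
\langle\Delta_{L}P,P\rangle=\langle\Delta_{L}V,V\rangle=-|\nabla V|^{2}+2mf^{-1}\overline{\Delta}f=2m\,\overline{\Delta}\log f .
\]
Put $h=f^{p}P$ with $p\in\mathbb{R}$. As $|P|$ is constant,
\[
\langle\Delta_{L}h,h\rangle=\frac{mn}{N}f^{p}\Delta f^{p}+2mf^{2p}\,\overline{\Delta}\log f .
\]
Integrating by parts, with $dV_{g}=f^{m}dV_{\bar g}\,dV_{\tilde g}$, gives
\[
(\Delta_{L}h,h)=-m\left(\frac{n}{N}p^{2}+4p+2m\right)\int_{M}f^{2p-2}|\nabla f|^{2}\,dV_{g}.
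\]
For $p=-2N/n$ the coefficient of the integral is $\frac{2m}{n}(2N-mn)$. This is non-negative when $N\leq8$, because $mn\leq N^{2}/4\leq2N$.

By \eqref{eq:comm}, $\Delta_{L}$ acts on trace-free tensors. The Rayleigh principle therefore gives a trace-free $\sigma\neq0$ with $\Delta_{L}\sigma=-\kappa\sigma$ and $\kappa\leq0$. By \eqref{eq:comm} again, $\omega=\div\sigma$ satisfies $\Delta\omega=(\lambda-\kappa)\omega$. As $\Delta$ is non-positive and $\lambda-\kappa>0$, we have $\omega=0$. Thus $\sigma$ is TT and $\kappa\leq0<(9-N)\lambda/4$, so Proposition \ref{prop:crit}(2) applies.
\end{proof}

\end{document}
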